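\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rh}{\mathcal{R}_{hyp}}
\newcommand{\Ri}{\mathcal{R}_{\infty}}
\newcommand{\eps}{\varepsilon}
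\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Product decompositions of stabilized equivalence relations]
{Refinement and cancellation for products with an amenable equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Rh$ be the hyperfinite ergodic p.m.p.\ equivalence relation. We prove that, for an arbitrary countable ergodic nonsingular equivalence relation $\cR$, every direct product decomposition of $\cR\times\Rh$ has a common refinement with the given one. We also prove that a product of a non-stable and an amenable equivalence relation, of any types, determines both of its factors. An example shows that the refinement theorem fails if $\Rh$ is replaced by the hyperfinite equivalence relation of type III$_1$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

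A countable Borel equivalence relation on a standard probability space is \emph{nonsingular} if the saturation of every null set is null. The orbits of a nonsingular action of a countable group form such a relation, and there are no other examples \cite{FM77}. The relation is \emph{p.m.p.}\ when the action preserves the measure. All equivalence relations in this paper are countable and nonsingular. Two ergodic ones are \emph{stably isomorphic}, written $\cR\approx\cS$, if they have isomorphic restrictions to sets of positive measure. An ergodic relation is \emph{trivial} if it consists of a single class, up to a null set.

Denote by $\Rh$ the hyperfinite ergodic relation of type II$_1$. Following Jones and Schmidt \cite{JS87}, an ergodic relation $\cR$ is \emph{stable} if $\cR\cong\cR\times\Rh$. A \emph{stable decomposition} is a decomposition as a product of a non-stable (possibly trivial) relation with $\Rh$. We study the following question: in which ways can $\cR\times\Rh$ be written as a direct product $\cS_1\times\cS_2$?

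The work closest to ours treats p.m.p.\ relations in the case $\cS_2=\Rh$. There one hopes to show that $\cS_1$ is either stable or stably isomorphic to $\cR$, in analogy with Popa's uniqueness theorem for McDuff decompositions \cite[Theorem~5.1]{Po06}. Ioana and Spaas proved this for strongly ergodic $\cR$ \cite[Theorem~G]{IS18}. The main theorem of Spaas \cite{Sp21} proves it when $\cR$ is not Schmidt, that is, when its full group has no non-trivial central sequence. For general $\cS_2$, Marrakchi showed in the p.m.p.\ case that at least one of $\cS_1,\cS_2$ is stable \cite[Theorem~B]{Ma17}.

Our first result answers the question with no hypothesis on $\cR$, $\cS_1$ or $\cS_2$.

\begin{mthm}\label{mthm:refine}
Let $\cR,\cS_1,\cS_2$ be ergodic equivalence relations with $\cR\times\Rh\approx\cS_1\times\cS_2$. Then there are ergodic equivalence relations $\cT_1,\cT_2,\cH_1,\cH_2$ such that
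\[
\cR\approx\cT_1\times\cT_2,\qquad \Rh\approx\cH_1\times\cH_2,\qquad \cS_i\approx\cT_i\times\cH_i\quad(i=1,2).
\]
One can take $\cH_i=\Rh$ if $\cS_i$ is stable, and $\cH_i$ trivial otherwise. If $\cR$ is not stable, then $\cT_1$ and $\cT_2$ are unique up to stable isomorphism. If $\cR$ is p.m.p., then they can be taken p.m.p.
\end{mthm}

If $\cR$ is not stable and $\cS_2=\Rh$, then $\cT_2$ is a non-stable direct factor of $\Rh$, hence trivial. Since strongly ergodic and non-Schmidt p.m.p.\ relations are not stable, we recover the uniqueness theorems of \cite{IS18,Sp21}. The main content of Theorem~\ref{mthm:refine}, however, is that it produces a decomposition of $\cR$ itself out of a decomposition of $\cR\times\Rh$. Call an ergodic relation \emph{prime} if it is non-trivial and is not stably isomorphic to a product of two non-trivial relations. The following consequences are immediate.

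\begin{corollary}
Let $\cR$ be an ergodic equivalence relation.
\begin{enumerate}[nolistsep]
\item Up to stable isomorphism, the direct factors of $\cR\times\Rh$ are exactly the relations $\cT$ and $\cT\times\Rh$, where $\cT$ is a direct factor of $\cR$.
\item If $\cR$ has a stable decomposition, then so does every stable direct factor of $\cR$.
\item If $\cR$ is prime and $\cR\times\Rh\approx\cS_1\times\cS_2$, then one of $\cS_1,\cS_2$ is amenable, and the other is stably isomorphic to $\cR$ or to $\cR\times\Rh$.
\end{enumerate}
\end{corollary}

Next we replace $\Rh$ by an arbitrary amenable relation, possibly of type III. The following theorem is a counterpart of the result of Houdayer, Marrakchi and Verraedt on tensor products of a full factor with an amenable factor \cite[Theorem~E]{HMV16}. Here non-stability takes the place of fullness.

\begin{mthm}\label{mthm:cancel}
Let $\cR_1,\cR_2$ be non-stable, and $\cH_1,\cH_2$ amenable, ergodic equivalence relations. If $\cR_1\times\cH_1\approx\cR_2\times\cH_2$, then $\cR_1\approx\cR_2$ and $\cH_1\approx\cH_2$.
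\end{mthm}

Arbitrary decompositions still split both factors in this generality.

\begin{mthm}\label{mthm:split}
Let $\cR,\cH,\cS_1,\cS_2$ be ergodic equivalence relations, with $\cR$ non-stable and $\cH$ amenable. If $\cR\times\cH\approx\cS_1\times\cS_2$, then there are ergodic equivalence relations $\cT_1,\cT_2,\cK_1,\cK_2$ such that
\begin{gather*}
\cR\approx\cT_1\times\cT_2,\qquad \cH\approx\cK_1\times\cK_2,\\
\cS_1\times\cK_2\approx\cT_1\times\cH,\qquad \cS_2\times\cK_1\approx\cT_2\times\cH.
\end{gather*}
\end{mthm}

It is tempting to cancel $\cK_2$ and conclude that $\cS_1\approx\cT_1\times\cK_1$. This cannot be done in general. Let $\Ri$ denote the hyperfinite ergodic relation of type III$_1$.

\begin{mthm}\label{mthm:example}
There are a non-stable ergodic p.m.p.\ relation $\cR$ and an ergodic relation $\cS$ such that $\cR\times\Ri\cong\cS\times\Ri$, but $\cS$ is not stably isomorphic to the product of a non-stable and an amenable relation. In particular, these two decompositions have no common refinement.
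\end{mthm}

\begin{remark}
One may ask whether any two product decompositions of an ergodic p.m.p.\ relation have a common refinement. Theorem~\ref{mthm:refine} proves this when one of the four factors is amenable, and Theorem~\ref{mthm:example} shows that it fails without an invariant measure. We do not settle the case of four non-amenable p.m.p.\ factors.
\end{remark}

The proofs have three ingredients. First, if $\cR$ is not stable, the $\cR$-coordinate of a central sequence in $[\cR\times\cQ]$ is asymptotically invertible (Proposition~\ref{prop:central}). This builds on the criterion of Jones and Schmidt, and on the slicing and maximality arguments of \cite{Ma17}, which were also used in \cite{Sp21}. We prove what we need from scratch, since we have no invariant measure. As a by-product, Marrakchi's product theorem extends to all types (Corollary~\ref{cor:product}).

Second, the automorphism exchanging two copies of an amenable direct factor is approximately inner. We deduce that its $\cR$-coordinate is again invertible (Proposition~\ref{prop:flip}). The use of flips to study product decompositions goes back to Isono and Marrakchi \cite{IM19}, and the reduction to type III$_1$ appears in \cite{HMV16}.

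Third, we map $\cS_i$ to $\cR$ and back to $\cS_i$, freezing the remaining coordinates at generic values. The relation $\cT_i$ is the Borel relation $\cS_i$ equipped with the image measure, which may be singular. Composing the projections of two decompositions is a classical device in algebraic refinement theory; see \cite{CJ64}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:stable} deals with central sequences. Theorems~\ref{mthm:refine}, \ref{mthm:cancel} and \ref{mthm:split} are proved in Section~\ref{sec:flip}, and Theorem~\ref{mthm:example} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalence relations}
Let $\cR$ be an equivalence relation on $(X,\mu)$. We write $x\sim x'$ for equivalent points, $[\cR]$ for the full group and $[[\cR]]$ for the full pseudogroup. Let $\Delta$ be the Radon--Nikodym cocycle. If $T$ is a partially defined Borel map with graph in $\cR$, we put $\ell_T(x)=\log\Delta(Tx,x)$. Thus $\mu(TE)=\int_Ee^{\ell_T}d\mu$ whenever $T$ is injective on $E$.

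An ergodic relation is \emph{semifinite} if it preserves a $\sigma$-finite measure equivalent to $\mu$, and of \emph{type III} otherwise. By Fubini's theorem, a product is semifinite if and only if both factors are. A semifinite relation is stably isomorphic to a p.m.p.\ one. Stability is invariant under stable isomorphism, because all amplifications of $\Rh$ by positive real numbers are isomorphic. In particular, direct factors of non-stable relations are non-stable.

\subsection{Homomorphisms and stable isomorphisms}\label{ssec:hom}
Let $\cS$ be a second relation, on $(Y,\nu)$. A Borel map $f:X\to Y$ is a \emph{homomorphism} if $x\sim x'$ implies $f(x)\sim f(x')$ for all $x,x'$ in some conull set. It is a \emph{reduction} if the converse also holds, and it is \emph{nonsingular} if $f_*\mu\ll\nu$. We write $f\sim f'$ if $f(x)\sim f'(x)$ almost everywhere. The three properties depend only on the $\sim$-class of $f$. If $f$ is nonsingular, then composing it with a further homomorphism $g$ gives a homomorphism $g\circ f$, well defined up to $\sim$.

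Suppose that $\cR$ is ergodic. Then two homomorphisms which are equivalent on a set of positive measure are equivalent. Likewise, a homomorphism which is nonsingular on a set of positive measure is nonsingular.

A \emph{stable isomorphism} is a nonsingular reduction between ergodic relations. By the Lusin--Novikov theorem, it restricts to an isomorphism between sets of positive measure. Conversely, every such isomorphism extends to a nonsingular reduction. So this agrees with the definition of $\approx$, and stable isomorphisms have inverses up to $\sim$. In type III, every set of positive measure is the range of an element of the full pseudogroup with conull domain. Hence every stable isomorphism of type III relations is equivalent to an isomorphism.

We will also change the measure. For any Borel probability measure $\lambda$ on $Y$, let $(\cS,\lambda)$ be the Borel relation $\cS$ with the measure $\sum_k2^{-k}(g_k)_*\lambda$, where $\{g_k\}$ is a countable group of Borel automorphisms generating $\cS$. This measure is quasi-invariant and has the same invariant null sets as $\lambda$. Homomorphisms and reductions defined on a $\lambda$-conull set extend to its saturation. Therefore the properties of a map on $(\cS,\lambda)$ defined above can be checked using $\lambda$. The construction is compatible with products.

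\begin{lemma}\label{lem:slice}
Let $\cG$ be a relation on $(Z,m)$, and let $(f,p):\cG\to\cS\times\cT$ be a stable isomorphism. Let $m=\int m^t\,d(p_*m)(t)$ be the disintegration over $p$. Then $f:(\cG,m^t)\to\cS$ is a stable isomorphism for almost every $t$. In particular, if $\cG=\cG'\times\cT$ and $p$ is the second projection, then $f(\cdot,t):\cG'\to\cS$ is a stable isomorphism for almost every $t$.
\end{lemma}
\begin{proof}
Let $Z_0$ be a conull set on which $(f,p)$ is a reduction. For almost every $t$, the measure $m^t$ is carried by $Z_0\cap p^{-1}(t)$, where $f$ is a reduction. The law of $(f,p)$ is absolutely continuous with respect to a product measure, so $f$ is nonsingular for almost every $m^t$. Finally, a nonsingular reduction sends disjoint non-null invariant sets to sets with disjoint non-null saturations. Hence $(\cG,m^t)$ is ergodic.
\end{proof}

\subsection{Amenable equivalence relations}\label{ssec:amen}
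We use the following classical facts.
\begin{itemize}[nolistsep]
\item A relation is amenable if and only if, on a conull set, it is an increasing union of Borel relations with finite classes \cite{CFW81}. Products and direct factors of amenable relations are amenable.
\item A non-trivial semifinite amenable ergodic relation is stably isomorphic to $\Rh$ \cite{Dy59}.
\item There is a unique hyperfinite ergodic relation $\Ri$ of type III$_1$ \cite{Kr76}. Consequently $\cH\times\Ri\cong\Ri$ for every amenable ergodic $\cH$.
\end{itemize}
We realize $\Rh$ as eventual equality on $\{0,1\}^\N$ with the Haar measure. We realize $\Ri$ as eventual equality on $(\{0,1,2\},p)^\N$, for a suitable probability vector $p$.

\begin{definition}
An \emph{amenable flip} of an ergodic relation $\cG$ is a stable automorphism of the form $\rho^{-1}\circ\sigma\circ\rho$. Here $\rho:\cG\to\cG'\times\cH\times\cH$ is a stable isomorphism, $\cH$ is amenable, and $\sigma$ exchanges the two copies of $\cH$.
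\end{definition}

Amenable flips are involutions up to $\sim$, and their conjugates by stable isomorphisms are amenable flips. If $\theta_1$ and $\theta_2$ are amenable flips, then so are $\theta_1\times\id$ and $\theta_1\times\theta_2$.

\section{Central sequences and non-stable equivalence relations}\label{sec:stable}

In this section $\cR$ is an ergodic relation on $(X,\mu)$, and $\Gamma\le[\cR]$ is a countable group generating it. We allow an auxiliary standard probability space $(Y,\nu)$, which may be a point. We put $m=\mu\times\nu$ and let $[\cR]$ act on $X\times Y$ through the first coordinate. Two partial maps are considered to agree at a point where both are undefined.

\begin{definition}
A sequence of Borel maps $\phi_n$ from $X\times Y$ to standard Borel spaces is \emph{asymptotically invariant} if $m(\{\phi_n\circ g\ne\phi_n\})\to0$ for all $g\in[\cR]$. We apply this term to sets through their indicator functions.

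A sequence of partial Borel maps $T_n$ with graphs in $\cR\times\id_Y$ is \emph{asymptotically commuting} if, for all $g\in[\cR]$ and all Borel sets $E\subset X$,
\[
m(\{T_ng\ne gT_n\})\to0,\qquad m(\{z\in\dom T_n\mid 1_{E\times Y}(T_nz)\ne1_{E\times Y}(z)\})\to0.
\]
It is \emph{bounded} if every $T_n$ is injective and $\sup_n\|\ell_{T_n}\|_\infty<\infty$. Finally, with $Y$ a point, a \emph{central sequence} is an asymptotically commuting sequence $u_n\in[\cR]$ such that $\ell_{u_n}\to0$ in measure.
\end{definition}

We record some elementary properties.
\begin{enumerate}[label=(P\arabic*)]
\item For bounded sequences, it suffices to check asymptotic commutation for $g\in\Gamma$ and for $E$ in a countable generating algebra. Bounded asymptotically commuting sequences are closed under inverses, products, and restriction to asymptotically invariant sets. Images and preimages of asymptotically invariant sets under them are asymptotically invariant.
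\item If $(T_n)$ is asymptotically commuting and $f$ is a real Borel function on $X$, then $f\circ T_n-f\to0$ in measure on $\dom T_n$. Hence centrality depends only on the measure class. If $(u_n)$ is central, then $\|(u_n)_*\lambda-\lambda\|\to0$ for all finite $\lambda\ll\mu$. Moreover, $(u_n^{-1})$ is central, and $(u_n\times\id)$ is central in every product $\cR\times\cQ$.
\item If $P_n\subset X$ is asymptotically invariant, then $\mu(P_n\cap U)-\mu(P_n)\mu(U)\to0$ for every Borel set $U$. Indeed, every weak$^*$ limit point of $(1_{P_n})$ is invariant, hence constant.
\item If $(T_n)$ is asymptotically commuting and $\eps>0$, there are $t_n\in[0,1]$ such that $\lfloor\ell_{T_n}/\eps+t_n\rfloor$ is asymptotically invariant. (Give it a dummy value outside $\dom T_n$.)
\end{enumerate}
To see (P4), note that $\ell_{T_n}(gz)-\ell_{T_n}(z)=\ell_g(T_nz)-\ell_g(z)$ wherever $T_ngz=gT_nz$ is defined. This tends to $0$ in measure by (P2). For uniformly random $t\in[0,1]$, the probability that $\lfloor a+t\rfloor\neq\lfloor b+t\rfloor$ is at most $|a-b|$. Summing over $g\in\Gamma$ with summable positive weights, we find suitable $t_n$.

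The first lemma is a nonsingular form of the criterion in \cite[Theorem~3.4]{JS87}. Step~2 of its proof is a maximality argument in the spirit of \cite[Theorem~2.1]{Ma17}. Step~3 is the usual McDuff-type splitting argument.

\begin{lemma}\label{lem:JS}
Suppose there is a bounded asymptotically commuting sequence $v_n\in[[\cR]]$ with $\dom v_n\cap\im v_n=\emptyset$ and $\inf_n\mu(\dom v_n)>0$. Then $\cR$ is stable.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{For every $\eps>0$ there is such a sequence with $|\ell_{v_n}|\le\eps$.}

By (P4), we can restrict $v_n$ to asymptotically invariant sets, of measure bounded below, on which $\ell_{v_n}$ varies by at most $\eps/2$. After passing to a subsequence, all the $\ell_{v_n}$ take values in one interval of length $\eps$. Put $c=\inf_n\mu(\im v_n)>0$. Using (P1) and (P3), choose $k=k(n)>n$ so large that $\mu(\im v_n\cap\im v_k)\ge c^2/2$, and that $v_k^{-1}$ preserves the indicator function of $\dom v_n$ outside a set of measure $1/n$. The maps $v_{k(n)}^{-1}v_n$ satisfy $|\ell|\le\eps$, and their domains have measure bounded below. Outside a set of measure tending to $0$, they take values outside $\dom v_n$. Removing that set and finitely many terms gives the required sequence.

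\textbf{Step 2.} \emph{There are a central sequence of involutions $u_n$ and asymptotically invariant sets $P_n$ with $u_nP_n=X\setminus P_n$.}

Fix a finite set $F\subset\Gamma$, a finite Borel partition $\mathcal P$ of $X$, and $\eps>0$. For $v\in[[\cR]]$ let
\[
B_g(v)=\{vg\ne gv\}\cup\{v^{-1}g\ne gv^{-1}\}.
\]
Consider those $v$ which have disjoint domain and image, send each point into its own atom of $\mathcal P$, and satisfy
\[
|\ell_v|\le\eps,\qquad\sum_{g\in F}\mu(B_g(v))\le\eps\,\mu(\dom v).
\]
This family contains the empty map and is closed under countable increasing unions. So it has an element $v$ which is maximal modulo null sets.

Suppose that $U=X\setminus(\dom v\cup\im v)$ is not null. Take $(v_n)$ as in Step~1. Let $w_n$ be the restriction of $v_n$ to those $x$ for which $x$ and $v_nx$ lie in $U$ and in the same atom of $\mathcal P$. By (P3), $\liminf_n\mu(\dom w_n)>0$. If exactly one of $x,gx$ lies in $U$, then $x$ already belongs to $B_g(v)$. If neither does, then adding $w_n$ changes nothing at $x$. Hence
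\[
B_g(v\cup w_n)\setminus B_g(v)\subset U\cap g^{-1}U.
\]
On $U$, the maps $w_n^{\pm1}$ and $v_n^{\pm1}$ agree outside a set of measure tending to $0$. Therefore $\mu(B_g(v\cup w_n)\setminus B_g(v))\to0$. For large $n$, the map $v\cup w_n$ contradicts maximality.

Thus $U$ is null. Take $u=v\cup v^{-1}$ and $P=\dom v$. Letting $F$ and $\mathcal P$ grow and $\eps\to0$ proves Step~2.

\textbf{Step 3.} \emph{Splitting off $\Rh$.}

We inductively choose commuting involutions $u_k\in[\cR]$ and sets $P_k$, such that $u_k$ exchanges $P_k$ with its complement and preserves $P_j$ for $j\ne k$. The first $k$ pairs identify $\cR$ with the product of $\cR|_{P_1\cap\dots\cap P_k}$ and the full relation on $\{0,1\}^k$. By (P3), the hypothesis of the lemma passes to this restriction. Step~2, applied to the restriction, provides candidates for the next pair, and by (P2) these form a central and an asymptotically invariant sequence for $\cR$. Choosing far enough along these sequences, we arrange that
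\begin{equation}\label{eq:sum}
\sum_k\|(u_k)_*\lambda-\lambda\|<\infty,\qquad\sum_k\mu(gP_k\triangle P_k)<\infty,\qquad\sum_k\mu(C_k(g))<\infty.
\end{equation}
Here $g$ ranges over $\Gamma$, and $\lambda$ ranges over a countable dense set of finite measures $\lambda\ll\mu$ which contains $\mu$. The set $C_k(g)$ is the saturation of $\{gu_k\ne u_kg\}$ under the finite group $\langle u_1,\dots,u_{k-1}\rangle$.

Put $\Lambda_k=\langle u_j\mid j>k\rangle$, $\Lambda=\Lambda_0$, and $y(x)=(1_{P_k}(x))_k\in\{0,1\}^\N$. By the first sum in \eqref{eq:sum}, the averages of $\mu$ over $\langle u_1,\dots,u_k\rangle$ converge in norm to a $\Lambda$-invariant measure $\mu'\ll\mu$. It agrees with $\mu$ on $\Lambda$-invariant sets, so it is equivalent to $\mu$. The same sum gives $\sup_{u\in\Lambda_k}\|f\circ u-f\|_1\to0$ for every $f\in L^1(\mu')$. So the functions which are invariant under some $\Lambda_k$ are dense in $L^1(\mu')$.

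Let $p:X\to X'$ be the ergodic decomposition of $\Lambda$. A $\Lambda_k$-invariant function is a function of $p,y_1,\dots,y_k$. The conditional law of $y$ given $p$ is invariant under changes of finitely many coordinates, so it is the Haar measure. Hence $(p,y)$ identifies $(X,\mu')$ with a product $X'\times\{0,1\}^\N$, on which $\Lambda$ generates $\id\times\Rh$.

By the second sum, $y$ is a homomorphism from $\cR$ to $\Rh$. So the $\cR$-class of almost every point $(s,y)$ has the form $C(s,y)\times[y]$, with $C(s,y)\subset X'$ countable. By the third sum, for $g\in\Gamma$ and almost every $x$ there is $k$ such that $x\notin C_j(g)$ for all $j>k$. Then $gux=ugx$ for all $u\in\Lambda_k$, so $p\circ g$ is constant on $\Lambda_kx$. On the set where this last property holds, $p\circ g$ is a function of $s,y_1,\dots,y_k$. Thus $C(s,y)$ lies in a countable set depending measurably on $s$ alone. As $C(s,y)$ is also $\Lambda$-invariant, it is essentially independent of $y$. Therefore $\cR=\cR'\times\Rh$, where $\cR'$ is the restriction of $\cR$ to a generic slice $X'\times\{y_0\}$. So $\cR$ is stable.
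\end{proof}

\begin{lemma}\label{lem:inert}
Assume that $\cR$ is not stable. Let $v_n\in[[\cR\times\id_Y]]$ be bounded and asymptotically commuting, and let $(\phi_n)$ be asymptotically invariant. Then
\[
m(\{z\in\dom v_n\mid\phi_n(v_nz)\ne\phi_n(z)\})\to0.
\]
\end{lemma}
\begin{proof}
Otherwise these measures exceed some $c>0$ along a subsequence. After composing $\phi_n$ with a sufficiently fine finite partition of its target, we may assume that it takes finitely many values. Choosing a set of values at random, we find a preimage $P_n$ under $\phi_n$ such that $P_n\setminus v_n^{-1}P_n$ meets $\dom v_n$ in measure at least $c/4$. The restriction of $v_n$ to this intersection is bounded and asymptotically commuting, and has disjoint domain and image.

For a set of $y\in Y$ of measure at least $c/8$, the domain of its slice at $y$ has measure at least $c/8$. The countably many errors appearing in (P1) tend to $0$ on average over $y$. We can therefore choose $y_n$ so that the slices at $y_n$ satisfy the hypothesis of Lemma~\ref{lem:JS}. This is a contradiction.
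\end{proof}

\begin{lemma}\label{lem:inj}
Assume that $\cR$ is not stable. Let $T_n:X\times Y\to X\times Y$ be an asymptotically commuting sequence of everywhere defined maps. Suppose that $(T_n,\psi_n)$ is injective, for some asymptotically invariant sequence $(\psi_n)$. Then $T_n$ is injective on a set of measure tending to $1$.
\end{lemma}
\begin{proof}
We may assume that $\psi_n$ is real valued. Write $\ell_n=\ell_{T_n}$. For every Borel set $B$ we have
\begin{equation}\label{eq:weights}
m(B)=\int\sum_{z\in B\cap T_n^{-1}(z')}e^{-\ell_n(z)}\,dm(z').
\end{equation}
In particular, the weights $e^{-\ell_n}$ are summable on almost every fiber of $T_n$. By (P4), choose $t_n$ so that $k_n=\lfloor\ell_n+t_n\rfloor$ is asymptotically invariant.

Fix integers $L\ge2$ and $0\le j<L$. Put $b_n=\lfloor(k_n+j)/L\rfloor$ and $F_n=(T_n,b_n)$. On a fiber of $F_n$, the function $\ell_n$ varies by less than $L$. So these fibers are finite. Order each of them by $\psi_n$, and let $S_n$ send each non-maximal point to its successor. Then $S_n\in[[\cR\times\id_Y]]$ and $|\ell_{S_n}|=|\ell_n-\ell_n\circ S_n|\le L$.

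We check that $(S_n)$ is asymptotically commuting. The condition on sets follows from $T_nS_n=T_n$ and boundedness. Given $g\in[\cR]$, let $B_n$ be the set where at least one of the equalities
\[
T_ng=gT_n,\qquad b_n\circ g=b_n,\qquad\psi_n\circ g=\psi_n
\]
fails. Two points outside $B_n$ lie in the same $F_n$-fiber if and only if their images under $g$ do, and $g$ preserves their order. Hence $S_ngz=gS_nz$ unless one of $z$, $S_nz$, $g^{-1}S_ngz$ is defined and lies in $B_n$. This exceptional set has measure tending to $0$.

Since $S_n$ changes $\psi_n$ at every point of its domain, Lemma~\ref{lem:inert} gives $m(\dom S_n)\to0$. Remove these domains for all $L$ values of $j$. We obtain sets $E_n$ with $m(E_n)\to1$, such that distinct points of $E_n$ in one $T_n$-fiber have values of $k_n$ at least $L$ apart. Their weights then differ by a factor of at least $e^{L-1}$. Keep only the heaviest point of $E_n$ in each fiber. By \eqref{eq:weights}, the resulting set has measure at least $(1-e^{1-L})m(E_n)$, and $T_n$ is injective on it. As $L$ was arbitrary, the lemma follows.
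\end{proof}

\begin{proposition}\label{prop:central}
Assume that $\cR$ is not stable, and let $\cQ$ be an ergodic relation on $(Y,\nu)$. Let $u_n=(\alpha_n,\beta_n)$ be a central sequence in $[\cR\times\cQ]$, and put $T_n(x,q)=(\alpha_n(x,q),q)$. Let $(\phi_n)$ be asymptotically invariant under $[\cR]$. Then there are sets $E_n$ with $m(E_n)\to1$ on which $T_n$ is injective and
\[
|\ell_{T_n}|\le1,\qquad\beta_n\circ T_n=\beta_n,\qquad\phi_n\circ T_n=\phi_n.
\]
\end{proposition}
\begin{proof}
By centrality, $(T_n)$ is asymptotically commuting and $(\beta_n)$ is asymptotically invariant under $[\cR]$. The pair $(T_n,\beta_n)$ determines $u_n$, so it is injective. By Lemma~\ref{lem:inj}, $T_n$ is injective on a set $D_n$ with $m(D_n)\to1$. Writing $\ell_n=\ell_{T_n}$, we get $\int_{D_n}e^{\ell_n}dm\le1$.

For the central sequence $u_n^{-1}$, the corresponding function is $-\ell_n\circ u_n^{-1}$. The same argument and a change of variables give
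\[
\int_{D'_n}e^{-\ell_n+\ell_{u_n}}\,dm\le1
\]
for sets $D_n'$ with $m(D_n')\to1$. Since $\ell_{u_n}\to0$ in measure, the integral of the nonnegative function $e^{\ell_n}+e^{-\ell_n}-2$ over suitable sets of measure tending to $1$ tends to $0$. Thus $\ell_n\to0$ in measure. The restrictions of $T_n$ to $D_n\cap\{|\ell_n|\le1\}$ are bounded and asymptotically commuting. Apply Lemma~\ref{lem:inert} to them and to $(\beta_n,\phi_n)$.
\end{proof}

In type II$_1$, the next statement is \cite[Theorem~B]{Ma17}.

\begin{corollary}\label{cor:product}
A product of two non-stable ergodic equivalence relations is not stable.
\end{corollary}
\begin{proof}
Suppose that $\cR$ and $\cQ$ are not stable but $\cR\times\cQ$ is. Its direct factor $\Rh$ provides a central sequence $(u_n)$ and asymptotically invariant sets $P_n$, with $u_n$ exchanging $P_n$ and its complement. Write $u_n(x,q)=(x',q')$. Apply Proposition~\ref{prop:central} to $\cR$ and $u_n$, and then to $\cQ$ and $u_n^{-1}$. With probability tending to $1$ we get
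\[
1_{P_n}(x,q)=1_{P_n}(x',q)=1_{P_n}(x',q'),
\]
a contradiction.
\end{proof}

\section{Flips and product decompositions}\label{sec:flip}

We now turn the asymptotic statement of Proposition~\ref{prop:central} into an exact one.

\begin{proposition}\label{prop:flip}
Let $\cR$ and $\cQ$ be ergodic relations, with $\cR$ not stable. Let $\theta=(\alpha,\beta)$ be an amenable flip of $\cR\times\cQ$, and put
\[
\theta'(x,q)=(\alpha(x,q),q),\qquad\theta''(x,q)=(x,\beta(x,q)).
\]
Then:
\begin{enumerate}[nolistsep]
\item $\theta'$ and $\theta''$ are stable automorphisms of $\cR\times\cQ$;
\item $\phi\circ\theta'\sim\phi$ for every nonsingular homomorphism $\phi$ from $\cR\times\cQ$ to an amenable relation.
\end{enumerate}
\end{proposition}
\begin{proof}
The statement depends only on the $\sim$-class of $\theta$. Replace $\cQ$ by $\cQ\times\Ri\times\Ri$, and $\theta$ by its product with the flip of the two new factors. By Lemma~\ref{lem:slice}, it suffices to prove the conclusions after this replacement. By Sections~\ref{ssec:hom} and \ref{ssec:amen}, we may now assume that there is an isomorphism
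\[
\cR\times\cQ\cong\cG'\times\Ri\times\Ri
\]
under which $\theta$ exchanges the two copies of $\Ri$.

For $n<k\le\infty$, let $\tau_{n,k}$ exchange the coordinates with index in $(n,k]$ of the two copies of $\{0,1,2\}^\N$. These maps preserve a common probability measure equivalent to $m$. They have the following properties.
\begin{itemize}[nolistsep]
\item The sequence $(\tau_{n,k(n)})_n$ is central, for every choice of finite $k(n)>n$.
\item For every real Borel function $h$, we have $h\circ\tau_{n,k}\to h\circ\tau_{n,\infty}$ in measure as $k\to\infty$.
\item We have $\tau_{n,\infty}\sim\theta$ for every $n$.
\end{itemize}

Write the target of $\phi$, on a conull set, as an increasing union of finite Borel relations $\mathcal F_n$. Let $\phi_n(z)$ be the $\mathcal F_n$-class of $\phi(z)$. The sequence $(\phi_n)$ is asymptotically invariant. Proposition~\ref{prop:central} applies for every choice of $k(n)$, so there is an $n$, which we now fix, with the following property. For every finite $k>n$, write $\tau_{n,k}=(\alpha_k,\beta_k)$ and $T_k(x,q)=(\alpha_k(x,q),q)$. Then there is a set $E_k$ with $m(E_k)\ge1/2$ such that
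\begin{equation}\label{eq:Ek}
(T_k)_*(1_{E_k}m)\le e\,m,\qquad\beta_k\circ T_k=\beta_k\ \text{ and }\ \phi_n\circ T_k=\phi_n\ \text{ on }E_k.
\end{equation}

Replace $\theta$ by $\tau_{n,\infty}$. Regard $X$, $Y$ and the target of $\phi_n$ as Borel subsets of $[0,1]$. Then $T_k\to\theta'$ and $\beta_k\to\beta$ in measure. Along a subsequence, $1_{E_k}$ converges weak$^*$ to a function $f\ge0$ with $\int f\,dm\ge1/2$. Testing \eqref{eq:Ek} against continuous functions on $[0,1]^2$ gives
\begin{equation}\label{eq:limit}
\theta'_*(fm)\le e\,m.
\end{equation}

Let $(h_k,h)$ be either $(\beta_k,\beta)$ or $(\phi_n,\phi_n)$. For a continuous function $c$ on $[0,1]^2$, \eqref{eq:Ek} yields
\[
\int_{E_k}|c\circ T_k-h_k|\,dm=\int_{E_k}|c-h_k|\circ T_k\,dm\le e\,\|c-h_k\|_1.
\]
In the limit, $\int f\,|c\circ\theta'-h|\,dm\le e\,\|c-h\|_1$. Together with \eqref{eq:limit}, this gives
\[
\int f\,|h\circ\theta'-h|\,dm\le2e\,\|c-h\|_1.
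\]
The right side can be made arbitrarily small. Hence $\beta\circ\theta'=\beta$ and $\phi_n\circ\theta'=\phi_n$ almost everywhere on the non-null set $E=\{f>0\}$.

Both $\theta'$ and $\theta''$ are homomorphisms. By \eqref{eq:limit}, $\theta'$ is nonsingular on $E$, and so it is nonsingular. On $E$ we have $\theta''\circ\theta'=\theta$ and $\phi\circ\theta'\sim\phi$. By ergodicity, $\theta''\circ\theta'\sim\theta$ and $\phi\circ\theta'\sim\phi$ almost everywhere. Since $\theta$ is a reduction, so is $\theta'$. Thus $\theta'$ is a stable automorphism, and therefore so is $\theta''\sim\theta\circ(\theta')^{-1}$.
\end{proof}

Together with Lemma~\ref{lem:slice}, the next proposition gives Theorem~\ref{mthm:cancel}.

\begin{proposition}\label{prop:cancel}
In the setting of Theorem~\ref{mthm:cancel}, let $\rho=(a,b):\cR_1\times\cH_1\to\cR_2\times\cH_2$ be a stable isomorphism. Then
\[
F(x,y)=(a(x,y),y)\quad\text{and}\quad G(x,y)=(x,b(x,y))
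\]
are stable isomorphisms from $\cR_1\times\cH_1$ to $\cR_2\times\cH_1$ and to $\cR_1\times\cH_2$, respectively.
\end{proposition}
\begin{proof}
Write $\rho^{-1}=(a',b')$. The relation $\cR_1\times(\cH_1\times\cH_2)$ carries the amenable flip
\[
\theta(x,y,y')=\big(\rho^{-1}(a(x,y),y'),\,b(x,y)\big).
\]
By Proposition~\ref{prop:flip}, the map $\theta'(x,y,y')=(a'(a(x,y),y'),y,y')$ is a reduction. For generic $y'$ it factors through $F$, so $F$ is a reduction. The map $\theta''$ is nonsingular, and its first and last coordinates form $G$. So $G$ is nonsingular.

Now apply the same reasoning to $\rho^{-1}$. Up to $\sim$, the maps playing the roles of $F$ and $G$ are $G\circ\rho^{-1}$ and $F\circ\rho^{-1}$, respectively. Hence $G$ is a reduction and $F$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:split}]
Let $\cS_i$ be defined on $(Z_i,\mu_i)$. Fix a stable isomorphism $\rho=(a,b):\cS_1\times\cS_2\to\cR\times\cH$, with inverse $(s_1,s_2)$. Take two copies $\cG_1,\cG_2$ of $\cS_1\times\cS_2\times\cH$, with coordinates $(z_1,z_2',e_1)$ and $(z_1',z_2,e_2)$, and put $\cG=\cG_1\times\cG_2$. We use two further systems of coordinates on $\cG$, each of which is a stable isomorphism onto a product.
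\begin{enumerate}[label=(\Roman*)]
\item The coordinates $(x,y,w)$, where $(x,y)=\rho(z_1,z_2)$ and $w=(z_2',e_1,z_1',e_2)$. They identify $\cG$ with $\cR\times\cH\times\cW$, where $\cW=\cS_2\times\cH\times\cS_1\times\cH$.
\item The coordinates $(x_1,x_2,y_1,y_2,e_1,e_2)$, where $(x_1,y_1)=\rho(z_1,z_2')$ and $(x_2,y_2)=\rho(z_1',z_2)$. They identify $\cG$ with $\cR\times\cR\times\cH^4$.
\end{enumerate}
Let $\theta$ be the amenable flip which, in the coordinates (II), exchanges $y_i$ with $e_i$ for $i=1,2$. Up to $\sim$, the $(z_1,z_2)$-coordinates of $\theta$ are given by $\Pi=\pi_1\times\pi_2$, where
\begin{equation}\label{eq:pi}
\pi_1(z_1)=s_1(a(z_1,z_2'),e_1),\qquad\pi_2(z_2)=s_2(a(z_1',z_2),e_2).
\end{equation}
The maps $\pi_i$ depend on $w$. The point is that, for fixed $w$, the map $\Pi$ is a product map.

Put $\bar x=x\circ\theta$ and $\bar y=y\circ\theta$, so that $(\bar x,\bar y)\sim\rho\circ\Pi$ on $\cG$. Proposition~\ref{prop:flip}(1), applied in the coordinates (I), shows that
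\begin{equation}\label{eq:third}
(\bar x,y,w):\cG\to\cR\times\cH\times\cW
\end{equation}
is a third system of coordinates.

\medskip
\textbf{Claim.} There is a homomorphism $\eta:\cR\times\cW\to\cH$ such that $\bar y\sim\eta(\bar x,w)$.

\emph{Proof of the Claim.} Add one more copy of $\cH$, with coordinate $y'$, and extend $\theta$ by the identity. Let $\sigma$ be the amenable flip of $\cG\times\cH$ which exchanges $y$ and $y'$ in the coordinates $(\bar x,y,w,y')$. Then $\psi=\theta\circ\sigma\circ\theta$ is an amenable flip too. Since $\sigma$ preserves $w$, it preserves $e_1$ and $e_2$. Hence $y_i\circ\psi\sim y_i$ for $i=1,2$.

By Corollary~\ref{cor:product}, $\cR\times\cR$ is not stable. We may thus apply Proposition~\ref{prop:flip} to $\psi$ and to the factor $\cR\times\cR$ in the coordinates (II). The resulting map $\psi'$ moves $(x_1,x_2)$ as $\psi$ does and fixes the other coordinates. So $\psi$ and $\psi'$ have equivalent coordinates $(x_1,x_2,y_1,y_2)$. But
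\[
y\sim b\big(s_1(x_1,y_1),s_2(x_2,y_2)\big)
\]
depends on these four coordinates only. Therefore $y\circ\psi\sim y\circ\psi'$, and $y\circ\psi'\sim y$ by Proposition~\ref{prop:flip}(2). Composing with $\theta$, we obtain $\bar y\circ\sigma\sim\bar y$.

In the coordinates \eqref{eq:third}, this says that $\bar y(\bar x,y,w)\sim\bar y(\bar x,y',w)$ almost everywhere. Fixing a generic $y'$ defines $\eta$ and proves the Claim.
\medskip

Now fix a generic $w$. By Fubini's theorem, the maps $\pi_i:\cS_i\to\cS_i$ in \eqref{eq:pi} are homomorphisms. As $\theta$ is nonsingular, $\Pi(z)$ lies, for almost every $z$, in the conull set on which $\rho$ is a reduction. By the Claim, for $z,\tilde z$ in a conull subset of $Z_1\times Z_2$ we therefore have
\begin{equation}\label{eq:same}
\Pi(z)\sim\Pi(\tilde z)\iff\bar x(z,w)\sim\bar x(\tilde z,w).
\end{equation}
Moreover, by \eqref{eq:third} and Lemma~\ref{lem:slice}, the map
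\[
\zeta=(\bar x(\cdot,w),b):\cS_1\times\cS_2\to\cR\times\cH
\]
is a stable isomorphism.

Define $\cT_i=(\cS_i,(\pi_i)_*\mu_i)$. This relation is ergodic, since $\pi_i$ pulls invariant sets back to essentially invariant sets. By construction, $\Pi$ is a nonsingular homomorphism to $\cT_1\times\cT_2$. By \eqref{eq:same}, the class of $\Pi(\zeta^{-1}(x,y))$ is essentially independent of $y$. Fixing a generic $y$, we get a reduction $\iota:\cR\to\cT_1\times\cT_2$ with $\iota(x)\sim\Pi(\zeta^{-1}(x,y))$ for almost every $(x,y)$. It is nonsingular because $\Pi\circ\zeta^{-1}$ is. Thus $\cR\approx\cT_1\times\cT_2$, and
\[
(\pi_1,\pi_2,b)\sim(\iota\times\id)\circ\zeta:\ \cS_1\times\cS_2\to\cT_1\times\cT_2\times\cH
\]
is a stable isomorphism.

Finally, disintegrate $\mu_i$ over $\pi_i$ into measures $\mu_i^t$. For generic $t_1,t_2$, put $\cK_i=(\cS_i,\mu_i^{t_i})$. Apply Lemma~\ref{lem:slice} to the last stable isomorphism three times, with $p=\pi_2$, $p=\pi_1$ and $p=(\pi_1,\pi_2)$. The conditional measures are $\mu_1\times\mu_2^{t_2}$, $\mu_1^{t_1}\times\mu_2$ and $\mu_1^{t_1}\times\mu_2^{t_2}$. We get
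\[
\cS_1\times\cK_2\approx\cT_1\times\cH,\qquad\cK_1\times\cS_2\approx\cT_2\times\cH,\qquad\cK_1\times\cK_2\approx\cH.
\]
In particular, $\cK_1$ and $\cK_2$ are ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:refine}]
Let $\cH_i=\Rh$ if $\cS_i$ is stable, and let $\cH_i$ be trivial otherwise. By Corollary~\ref{cor:product}, at least one $\cS_i$ is stable, so $\cH_1\times\cH_2\approx\Rh$. If $\cR$ is stable, take $\cT_i=\cS_i$.

Assume that $\cR$ is not stable, and apply Theorem~\ref{mthm:split} with $\cH=\Rh$. The relations $\cK_i$ are direct factors of $\Rh$, hence amenable and semifinite. So $\cK_i\times\Rh\approx\Rh$, and
\[
\cS_1\times\Rh\approx\cS_1\times\cK_2\times\Rh\approx\cT_1\times\Rh\times\Rh\approx\cT_1\times\Rh.
\]
Likewise $\cS_2\times\Rh\approx\cT_2\times\Rh$. If $\cS_i$ is stable, this says that $\cS_i\approx\cT_i\times\Rh$. Otherwise Theorem~\ref{mthm:cancel} gives $\cS_i\approx\cT_i$, because the direct factor $\cT_i$ of $\cR$ is not stable. Uniqueness of $\cT_i$ also follows from Theorem~\ref{mthm:cancel}.

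Lastly, if $\cR$ is p.m.p., then its direct factors $\cT_i$ are semifinite. We may replace them by restrictions to sets of finite positive invariant measure.
\end{proof}

\section{Failure of refinement in type III}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{mthm:example}]
Fix a surjection from the free group $\mathbb F_\infty$ onto $\bigoplus_\N\Z/2\Z$, with kernel $\Gamma_0$. Let $\mathbb F_\infty$ act diagonally on $X=X_0\times\{0,1\}^\N$, by a Bernoulli shift on $X_0$ and by translations on $\{0,1\}^\N$. This action is free and p.m.p. It is ergodic because $\Gamma_0$ is ergodic on $X_0$. Let $\cR$ be its orbit relation. A group with a free ergodic p.m.p.\ stable action is inner amenable \cite[Proposition~4.1]{JS87}, and $\mathbb F_\infty$ is not inner amenable \cite{Ef75}. So $\cR$ is not stable.

For $x\in X$, write $(x_k)_k$ for its component in $\{0,1\}^\N$. Let
\[
Z=\{(x,y)\in X\times\{0,1\}^\N\mid y_k\le x_k\text{ for all }k\}.
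\]
Equip $Z$ with the measure $\int\delta_x\times\lambda_x\,d\mu(x)$, where under $\lambda_x$ the bits $y_k$ with $x_k=1$ are independent and fair. Define $\cS$ by declaring $(x,y)\sim(x',y')$ if $x\sim x'$ and the sequences $y,y'$ are eventually equal. This relation is nonsingular and ergodic, with
\[
\Delta\big((x',y'),(x,y)\big)=2^{\sum_k(x_k-x_k')}.
\]

The relation $\cS$ is of type III. Indeed, the density $f$ of an equivalent invariant measure would be unchanged by the moves of $y$ alone, and by $\Gamma_0$. So it would be a function of $(x_k)_k$ only. Changing any single bit would change $\log f$ by $\pm\log2$. But for a measurable function, the effect of changing the $k$-th bit tends to $0$ in measure.

Let $N$ be the set of finite binary words. Let $\nu_k$ be the law of a word whose length is uniform in $\{1,\dots,2^k\}$ and whose letters are independent and fair. Let $\cH$ be eventual equality on $N^\N$, with the measure class obtained from $\prod_k\nu_k$ as in Section~\ref{ssec:hom}. It is amenable, and it is ergodic by the zero-one law. Define $\rho(x,y,w)=(x,w')$, where $w_k'$ is $w_k$ followed by the letter $y_k$ if $x_k=1$, and $w'_k=w_k$ otherwise.

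The map $\rho:\cS\times\cH\to\cR\times\cH$ is a reduction, since equivalent points of $X$ have eventually equal bits. Appending a fair letter moves $\nu_k$ by $2^{-k}$ in total variation. By the Borel--Cantelli lemma, the conditional law of $w'$ given $x$ therefore agrees with $\prod_k\nu_k$ on $\cH$-invariant sets. So $\rho$ is a stable isomorphism. Multiplying by $\Ri$ gives $\cS\times\Ri\cong\cR\times\Ri$.

Suppose now that $(t,\kappa):\cS\to\cT\times\cK$ is a stable isomorphism, with $\cT$ non-stable and $\cK$ amenable. Apply Proposition~\ref{prop:cancel} to
\[
((t,\kappa)\times\id)\circ\rho^{-1}:\cR\times\cH\to\cT\times(\cK\times\cH).
\]
We find that $\cT\approx\cR$, and that $(x,y,w)\mapsto(x,\kappa(x,y),w)$ is a stable isomorphism from $\cS\times\cH$ to $\cR\times\cK\times\cH$. Apply Lemma~\ref{lem:slice} with $p=(x,w)$. It shows that $\cK$ is stably isomorphic to the restriction of $\cS$ to the fiber over a generic $x$, which preserves $\lambda_x$. So $\cK$ is semifinite. Then $\cS\approx\cR\times\cK$ is semifinite too, a contradiction.

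A common refinement of $\cR\times\Ri$ and $\cS\times\Ri$ would express $\cS$ as the product of a direct factor of $\cR$ and a direct factor of $\Ri$. The first is non-stable and the second is amenable, so no common refinement exists.
\end{proof}

\end{document}
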